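\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\text{\normalfont Prob}}
\newcommand{\collapse}{\text{\normalfont NP}\subseteq\text{\normalfont coNP/poly}}
\newcommand{\on}{\text{\normalfont on}}
\newcommand{\off}{\text{\normalfont off}}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{krule}{Reduction Rule}

\begin{document}

\title{Optimal Kernel and Compression Sizes for Linear Ordering and Related Problems Parameterized Above Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gutin, Kim, Szeider and Yeo proved that \textsc{Linear Ordering}, parameterized by the excess $k$ over half the total weight, has a kernel with $O(k^2)$ arcs. We show that the best possible kernel has $\Theta(k^{4/3})$ arcs and $\Theta(k^{4/3})$ bits, unless $\collapse$. Under the same assumption and for every fixed $r\ge2$, the best possible compression has $\Theta(k^{2r/(r+1)})$ bits for ordering constraints of arity $r$, for \textsc{Max $r$-Lin-2} and for \textsc{Max Exact $r$-SAT}. All algorithms are deterministic, and the upper and lower bounds differ only by constant factors.
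\end{abstract}

\section{Introduction}

An instance of a parameterized problem is a pair $(I,k)$, where the number $k$ is the \emph{parameter}. A \emph{compression} of size $s(k)$ is a polynomial-time algorithm that turns $(I,k)$ into a string of at most $s(k)$ bits whose membership in some fixed language gives the answer to $(I,k)$. If the output is an equivalent instance $(I',k')$ of the same problem and $k'\le k$, then, as in \cite{GKSY}, it is called a \emph{kernel}.

In \textsc{Linear Ordering} we are given a digraph with positive integral arc weights of total $W$, and we seek an ordering of the vertices that maximizes the weight of the forward arcs. A random ordering achieves $W/2$ on average, and in general no more can be guaranteed. For this and all other problems below, the \emph{excess} of a solution is its value minus the average value, and the question is whether excess $k$ can be attained. Gutin, Kim, Szeider and Yeo \cite{GKSY} used second and fourth moments to obtain a kernel with fewer than $12k^2$ arcs for \textsc{Linear Ordering}, as well as quadratic kernels for \textsc{Max $r$-Lin-2} and for a special case of \textsc{Max Exact $r$-SAT}.

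Quadratic bounds were later proved for all of \textsc{Max $r$-SAT} \cite{AGKSY}, for ordering constraints of arity three \cite{GIMY}, and for ordering constraints of any fixed arity \cite{MMZ}. Kim and Williams \cite{KW} reduced the number of vertices or variables to $O(k)$ for Boolean constraints and for orderings of arity at most three; see also \cite{EM}. These results do not give a subquadratic number of constraints or bits. For \textsc{Linear Ordering}, a bound of $O(k^{4/3})$ arcs is implicit in the work of Berger and Shor \cite{BS} and its weighted versions \cite{Alon,Zhou} (see also \cite{FHM}), and we claim no novelty for that count. We know of no published superlinear lower bound for any of these problems.

In this paper we determine the optimal sizes up to constant factors. The usual composition technique \cite{FS,DvM} loses a factor $k^{\epsilon}$, so we obtain our lower bounds differently. We store a table of $N^r$ bits in an instance with parameter $O(N^{(r+1)/2})$, and let a hard computation decide which entry gives the answer. A compression then has to keep essentially the whole table. We took the idea of reading a table entry from a recent preprint \cite{FVS}, which excludes compressions of size $o(k^2\log k)$ for \textsc{Feedback Vertex Set}. Our main task is to keep the excess of \emph{every} ordering under control without losing a logarithm. Section~\ref{secTools} lists some standard tools, and Section~\ref{secTable} develops the method.

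In Section~\ref{secLO} we prove our main result, Theorem~\ref{thLO}. \textsc{Linear Ordering} has a kernel with $O(k^{4/3})$ arcs that can be written with $O(k^{4/3})$ bits. Unless $\collapse$, neither bound can be replaced by $o(k^{4/3})$, even for unweighted inputs.

In Section~\ref{secLin} we show that the optimal compression size for \textsc{Max $r$-Lin-2} and \textsc{Max Exact $r$-SAT} is $\Theta(k^{2r/(r+1)})$. The exponent is that of the Bohnenblust--Hille inequality \cite{DMP}. That inequality needs a bound on the absolute value of a polynomial, whereas a \textsc{no}-instance bounds it only from above. For example, $-\sum_{i<j}z_iz_j$ has $\binom n2$ terms and is at most $n/2$ on $\{-1,1\}^n$. We therefore predict the coefficients from one another and record only the errors.

In Section~\ref{secOrd} we prove the same tight bound for ordering constraints of every fixed arity $r$. Section~\ref{secDisc} describes what remains open.

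\section{Probabilistic and Coding Tools}\label{secTools}

We write $[n]=\{1,\dots,n\}$ and $z^S=\prod_{i\in S}z_i$. Implied constants may depend on the arity $r$. When designing a compression we assume that $k$ is at most the input length, since otherwise the input is already short enough.

The first lemma consists of Khinchin's inequality with Szarek's constant \cite{Szarek} and Hoeffding's inequality \cite{Hoeffding}.

\begin{lemma}\label{lemKH}
Let $X=\sum_i a_i\epsilon_i$, where the $\epsilon_i$ are independent uniform signs. Then $\E|X|\ge\|a\|_2/\sqrt2$, and $\Prob(|X|>\sqrt{2\lambda}\,\|a\|_2)\le2e^{-\lambda}$ for every $\lambda>0$.
\end{lemma}

\begin{lemma}\label{lemSample}
For fixed $d$ one can construct, in time polynomial in $n$, a multiset $\Omega\subseteq\{-1,1\}^n$ with the following property. If $q(y)=\sum_{|S|\le d}a_Sy^S$ and $y$ is uniform in $\Omega$, then $\E q=a_\emptyset$ and $\E|q|\ge3^{-d}\|a\|_2$.
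\end{lemma}
\begin{proof}
Take a $4d$-wise independent sample space \cite{ABI}. The first four moments of $q$ are then the same as on the whole cube. Hence $\E q^2=\|a\|_2^2$, and $\E q^4\le9^d(\E q^2)^2$ by Bonami's lemma \cite[Chapter 9]{OD}. Now apply H\"older's inequality $(\E q^2)^3\le(\E|q|)^2\,\E q^4$.
\end{proof}

\begin{lemma}\label{lemCode}
Fix $0<\epsilon<1$. Given positive integers $u$ and $v$, a vector in $\mathbb Z^u$ of $\ell_1$-norm at most $v$ can be encoded with $O(u^\epsilon v^{1-\epsilon})$ bits. Encoding and decoding take time polynomial in $u+v$.
\end{lemma}
\begin{proof}
Let $m=\min\{u,v\}$ and $m'=\max\{u,v\}$. There are $\binom{u+v}{m}$ possible vectors of absolute values. Record the lexicographic rank of ours, followed by at most $m$ signs. This takes $O(m\log(2m'/m))=O(u^\epsilon v^{1-\epsilon})$ bits.
\end{proof}

\section{Reading a Table}\label{secTable}

Fix $r\ge2$, and let $N\ge2$ be a power of two. An \emph{address} is an element $i=(i_1,\dots,i_r)$ of $[N]^r$, written in binary. A \emph{table} $T$ assigns a sign $T_i\in\{-1,1\}$ to each address. A \emph{selector} is a Boolean circuit $\psi(i,y)$ of fan-in two with at most $N$ inputs and gates. It \emph{selects} $i$ if $\psi(i,y)=1$ for some $y$.

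We say that a parameterized problem \emph{reads tables} if the following holds. For each $N$, at least half of the tables are designated as \emph{good}, and a polynomial-time algorithm maps every pair $(\psi,T)$ to an instance with parameter $O(N^{(r+1)/2})$ whose answer is
\begin{itemize}
\item[(R1)] \textsc{yes}, if $T_i=1$ for some selected address $i$;
\item[(R2)] \textsc{no}, if $T$ is good and $T_i=-1$ for all selected addresses $i$.
\end{itemize}
Good tables need not be efficiently recognizable.

Besides the idea from \cite{FVS}, the next proof uses two known devices. Collisions of a compression serve as certificates, as in Fomin and Golovach \cite{FG}. A unique solution is located by repeatedly excluding one of polynomially many values, as in Sivakumar \cite{Siv}.

\begin{lemma}\label{lemTable}
If a problem reads tables and has a compression of size $o(k^{2r/(r+1)})$, then $\collapse$.
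\end{lemma}
\begin{proof}
Let $M=N^r$, and let $\Gamma(\psi,T)$ be the compressed instance. For large $N$ it has fewer than $M-2$ bits. An \emph{exclusion} for $\psi$ is a triple $(T,T',i)$ such that $T$ is good, $T_i=-1$, $T'_i=1$ and $\Gamma(\psi,T)=\Gamma(\psi,T')$. By (R1) and (R2), it proves that the set of selected addresses is not $\{i\}$.

Fix $\psi$. If a good table is the first entry of no exclusion, then it is the coordinatewise maximum of its fibre under $\Gamma(\psi,\cdot)$. There are fewer than $2^{M-2}$ fibres and at least $2^{M-1}$ good tables. So at least half of the good tables begin an exclusion. As there are $2^{O(N\log N)}$ selectors, a union bound shows that some set of $O(N\log N)$ good tables contains such a table for every selector. With this set as advice, every selector has an exclusion that can be checked in polynomial time.

Let $\varphi(y_1,\dots,y_n)$ be a formula of sufficiently large size $s$, and choose $N$ with $s^2\le N<2s^2$. We describe a nondeterministic procedure that keeps a list $L\subseteq\{0,1\}^j$. Initially $j=0$ and $L$ consists of the empty string. In round $j=1,\dots,n$ it first extends each string of $L$ by one bit in both ways. Then, as long as $|L|\ge M^2$, it guesses an affine map $h$ over $\text{GF}(2)$ from $\{0,1\}^j$ to the addresses, together with an exclusion $(T,T',i)$ for the selector
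\[
\psi(i',y)=\varphi(y)\wedge\big(h(y_1,\dots,y_j)=i'\big).
\]
This circuit has size $O(s\log s)\le N$. The procedure checks the exclusion, checks that $i\in h(L)$, and deletes $h^{-1}(i)$ from $L$. After round $n$ it accepts if no string of $L$ satisfies $\varphi$. Since $|L|\le2M^2$ throughout, the running time is polynomial.

Suitable guesses always exist. Indeed, the values of a random affine map are uniform and pairwise independent. By Chebyshev's inequality, $h(L)$ misses a given address with probability less than $M/|L|\le1/M$. So some $h$ maps $L$ onto all addresses, and then any exclusion will do. Hence every unsatisfiable formula is accepted on some path. If $\varphi$ has exactly one satisfying assignment, then its prefix is never deleted, and no path accepts.

Valiant and Vazirani \cite{VV} gave a randomized polynomial-time map that preserves unsatisfiability and, with inverse polynomial probability, turns a satisfiable formula into a uniquely satisfiable one. Repeat it polynomially often and fix the random bits as advice, so that it succeeds at least once for every satisfiable formula of the given size. A formula is then unsatisfiable if and only if our procedure can accept all of its images.
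\end{proof}

We now explain how tables are stored. Let $X_1,\dots,X_r$ be disjoint copies of $[2N]$. For $u=(u_1,\dots,u_r)\in X_1\times\dots\times X_r$ put
\[
B_u=(-1)^{u_1+\dots+u_r}\,T_{(\lceil u_1/2\rceil,\dots,\lceil u_r/2\rceil)},
\]
and for a set $E$ of tuples put $B(E)=\sum_{u\in E}B_u$. The entries of $B$ cancel in pairs along each coordinate, so they sum to zero. The \emph{pointers} of an address $i$ are the $r$ elements $2i_j\in X_j$; the entry of $B$ at the pointers is $T_i$. Each $T_i$ occurs in $2^r$ entries. Thus, for a uniformly random table, Lemma~\ref{lemKH} gives
\begin{equation}\label{eqHoef}
\Prob\Big(|B(E)|>\sqrt{2^{r+1}\lambda|E|}\Big)\le2e^{-\lambda}.
\end{equation}
In the rest of this section, the \emph{norm} of an expression is the sum of the absolute values of its coefficients.

\begin{lemma}\label{lemQ}
From a selector one can compute in polynomial time a quadratic polynomial $Q$ with integral coefficients and norm $O(N)$, in $O(N)$ variables with values in $\{0,1\}$, such that the following holds. We have $Q\ge0$. The variables include $x_v$ for $v\in X_1\cup\dots\cup X_r$, and an assignment to these extends to a zero of $Q$ if and only if its ones are exactly the pointers of a selected address.
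\end{lemma}
\begin{proof}
Decoding $\log_2N$ bits into $N$ indicator bits takes $O(N)$ gates. So a circuit of size $O(N)$ can test whether $\psi(i,y)=1$ and the ones among the $x_v$ are the pointers of $i$. Write it with gates $c=a\wedge b$, where $a$ and $b$ are literals, and introduce a variable for each gate. The standard penalty $ab-2c(a+b)+3c$ is zero if $c=ab$ and positive otherwise. Let $Q$ be the sum of these penalties and of one minus the output.
\end{proof}

Next we pass to orderings. Let $[u<v]$ be $1$ if the vertex $u$ precedes the vertex $v$, and $0$ otherwise. A \emph{form} is an integral combination of such comparisons and the constant $1$. For $A_j\subseteq X_j$ define
\[
P(A_1,\dots,A_r)=\sum_{u\in A_1\times\dots\times A_r}B_u\,[u_1<\dots<u_r],
\]
and let $P=P(X_1,\dots,X_r)$. For every table, the average of $P$ over all orderings is zero.

Introduce \emph{markers} $o_1,\dots,o_{2r-1}$, and call an ordering \emph{regular} if they appear in this order. They then divide the ordering into $2r$ \emph{slots}, which we name, from left to right,
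\[
\off_r,\ \off_{r-1},\ \dots,\ \off_2,\ \on_1,\ \on_2,\ \dots,\ \on_r,\ \off_1.
\]
On regular orderings, the indicator that a given vertex lies in a given slot is a form of norm at most $2$. A vertex of $X_j$ is \emph{displaced} if it is not in $\off_j$.

Let $V_j\supseteq X_j$, $j\in[r]$, be disjoint sets of $O(N)$ vertices. A regular ordering \emph{points to} $i$ if, for each $j$, the pointer of $i$ in $X_j$ lies in $\on_j$ and the rest of $V_j$ lies in $\off_j$. In that case the pointers form the only increasing tuple, so $P=T_i$.

\begin{lemma}\label{lemGadget}
Let $R$ be a form of norm $O(N^{(r+1)/2})$ on the sets $V_j$ and the markers, and let $R_0=O(N^{(r-1)/2})$ be a positive integer. Suppose that
\begin{itemize}
\item[(a)] for good tables, $|P|=O(N^{(r+1)/2})$ on all orderings, and $P\le R$ on all regular orderings;
\item[(b)] for each address, the minimum of $R$ over the orderings pointing to it is $R_0$.
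\end{itemize}
Then, given also a selector, one can compute in polynomial time a form $F$ of norm $O(N^{(r+1)/2})$, on a larger vertex set, such that $\max(P+F)\ge0$ in case (R1) and $\max(P+F)<0$ in case (R2).
\end{lemma}
\begin{proof}
Take $Q$ from Lemma~\ref{lemQ}, and add a term $x_v$ for each $v\in V_j\setminus X_j$. Give the variables of $V_j$ \emph{class} $j$, and give all other variables class $1$. Write $\Delta_v$ for the norm of the part of the current polynomial that involves $x_v$.

We first arrange that every product has exactly one factor of class $1$. For each $v$ create a copy $v'$, of class $2$ if $v$ has class $1$, and of class $1$ otherwise. In each offending product replace one factor by its copy. Then add $(1+\Delta_v)(x_v+x_{v'}-2x_vx_{v'})$ for every $v$, with $\Delta_v$ taken before the replacements. The new polynomial is at least the old one plus the number of $v$ with $x_v\ne x_{v'}$, with equality if there is no such $v$. Its norm is $O(N)$. We call it $Q$ from now on.

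Make each variable a vertex. In a regular ordering, a vertex $v$ of class $j$ gets the value $x_v=1$ if it lies in $\on_j$, and $x_v=0$ otherwise. Call it \emph{stray} if it lies in neither $\on_j$ nor $\off_j$. If $u$ has class $1$, $v$ has another class and neither is stray, then $x_ux_v=[u<v]$. Replace each product in $Q$ by this comparison and each linear term by its slot indicator, and add $1+\Delta_v$ for each stray vertex $v$. This gives a form $H$ of norm $O(N)$. On regular orderings, $H$ is at least $Q(x)$ plus the number of stray vertices, with equality if there are none. Consequently $H\ge0$, and $H=0$ implies that the ordering points to a selected address. Conversely, every ordering that points to a selected address extends to one with $H=0$.

Now put
\[
F=R_0-1-R-R_0H-C\sum_{l=1}^{2r-2}[o_{l+1}<o_l],
\]
where the integer $C=O(N^{(r+1)/2})$ exceeds the norm of the other terms plus the bound on $|P|$ in (a). In case (R1), condition (b) provides an ordering with $P=1$, $R=R_0$ and $H=0$, so that $P+F=0$.

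Consider case (R2). An irregular ordering has $P+F<0$ by the choice of $C$. A regular ordering with $H\ge1$ has $P+F\le P-R-1<0$ by (a). A regular ordering with $H=0$ has $P=-1$ and $R\ge R_0$, so again $P+F<0$.
\end{proof}

The parameters of the instances constructed below might fail to be positive. The answer is then \textsc{yes}, and we tacitly output a fixed \textsc{yes}-instance.

\section{Linear Ordering}\label{secLO}

We keep the name that the problem has in \cite{GKSY}.

\begin{quote}
\textsc{Linear Ordering Above Tight Lower Bound} (\textsc{LOALB})\nopagebreak

\emph{Instance:} A digraph without loops or parallel arcs, positive integral arc weights $w_{uv}$ of total $W$, and a positive integer $k$.\nopagebreak

\emph{Parameter:} $k$.\nopagebreak

\emph{Question:} Does some ordering of the vertices have forward arcs of total weight at least $W/2+k$?
\end{quote}

We begin with the upper bound. The following rule, essentially that of \cite{GKSY}, changes the excess of no ordering.

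\begin{krule}\label{ruleCycle}
In each directed $2$-cycle, subtract the smaller weight from both weights. Then delete all arcs of weight zero and all isolated vertices.
\end{krule}

Let $\omega(v)$ be the $\ell_2$-norm of the weights of the arcs incident with $v$. The next lemma is known \cite{BS,Alon}, and Zhou \cite{Zhou} has found its optimal constant. We include a short proof.

\begin{lemma}\label{lemBS}
A digraph reduced under Rule~\ref{ruleCycle} has an ordering of excess at least $\sum_v\omega(v)/(8\sqrt2)$.
\end{lemma}
\begin{proof}
Give the vertices independent uniform labels in $[0,1]$. Insert them in order of increasing label, each at the front or at the back, whichever is better. Let $b_{vu}=w_{vu}-w_{uv}$, where missing arcs have weight zero. The resulting excess is $\frac12\sum_v|Y_v|$, where $Y_v$ is the sum of $b_{vu}$ over the vertices $u$ inserted before $v$.

Condition on the label $q$ of $v$, and let $q'=\min\{q,1-q\}$. Independently for each $u$, we may decide whether $u$ is inserted before $v$ by a fair coin with probability $2q'$, and in a fixed way otherwise. Given the set $I$ of coins, $Y_v$ is a constant plus the symmetric variable $\frac12\sum_{u\in I}b_{vu}\epsilon_u$. By symmetry, Jensen's inequality over $I$, and Lemma~\ref{lemKH},
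\[
\E|Y_v|\ge\tfrac12\,\E\Big|\sum_{u\in I}b_{vu}\epsilon_u\Big|\ge q'\,\E\Big|\sum_ub_{vu}\epsilon_u\Big|\ge q'\omega(v)/\sqrt2.
\]
The mean of $q'$ is $1/4$.
\end{proof}

\begin{lemma}\label{lemSize}
Suppose that a reduced digraph has $m$ arcs and that $\sum_v\omega(v)\le\Lambda$, where $\Lambda\ge2$. Then it has at most $\Lambda$ vertices, and $m\le\Lambda^{4/3}$. Up to isomorphism, it can be encoded with $O(m^{3/16}\Lambda^{13/12}+\log^2\Lambda)$ bits in time polynomial in $\Lambda$.
\end{lemma}
\begin{proof}
The first claim holds since $\omega(v)\ge1$. Number the vertices $v_1,v_2,\dots$ by non-increasing $\omega$, so that $\omega(v_j)\le\Lambda/j$. Let $m_j$ count the arcs between $v_j$ and earlier vertices. Then $m_j\le j$ and $m_j\le\omega(v_j)^2$, so $m_j^3\le\Lambda^2$. Hence $m\le\sum_j\omega(v_j)\sqrt{m_j}\le\Lambda^{4/3}$.

Write $m=\delta\Lambda^{4/3}$. Let layer $l$ consist of the arcs whose later end $v_j$ has $2^l\le j<2^{l+1}$, and write $2^l=t\Lambda^{2/3}$. With signs indicating directions, the layer is an integral vector with at most $4t^2\Lambda^{4/3}$ coordinates. Its squared $\ell_2$-norm is at most $\Lambda^22^{-l}=\Lambda^{4/3}/t$. By integrality and the Cauchy--Schwarz inequality, its $\ell_1$-norm $W_l$ satisfies
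\[
W_l\le\Lambda^{4/3}\min\{1/t,\sqrt{\delta/t}\}\le\Lambda^{4/3}\delta^{1/4}t^{-3/4}.
\]
Record $W_l$ and, if it is nonzero, apply Lemma~\ref{lemCode} with $\epsilon=1/4$. The layer takes $O(\Lambda^{4/3}\delta^{3/8}t^{1/8})$ bits if $t\le1$, and $O(\Lambda^{4/3}\delta^{3/16}t^{-1/16})$ bits if $t>1$. Both series are geometric, and their sum is $O(\delta^{3/16}\Lambda^{4/3})=O(m^{3/16}\Lambda^{13/12})$. The numbers $W_l$ take $O(\log^2\Lambda)$ bits.
\end{proof}

For the lower bound we use Section~\ref{secTable} with $r=2$. The good tables are those given by the following lemma.

\begin{lemma}\label{lemStair}
At least half of the tables have the following property. For every ordering, all $A_1\subseteq X_1$ and $A_2\subseteq X_2$, and every $q\in\{1,2,4,\dots\}$ with $q\ge\min\{|A_1|,|A_2|\}$,
\[
|P(A_1,A_2)|\le56\,(|A_1|+|A_2|)\,(qN)^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $1\le m\le m'$ be the sizes of the two sets. For a given $m'$ there are at most $(2eN/m')^{2m'}$ pairs of sets. Apply (\ref{eqHoef}) to each with $\lambda=2m'\ln(2e^2N/m')$. The total failure probability is at most $\sum_{m'\ge1}2e^{-2m'}<1/2$. For the remaining tables, since $\ln x\le\sqrt x$, every pair satisfies
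\begin{equation}\label{eqRect}
|B(A_1\times A_2)|\le4m'\sqrt{m\ln(2e^2N/m)}\le8m'(mN)^{1/4}.
\end{equation}
We now use induction on $q$. For $q=1$ the increasing pairs form a product set, and (\ref{eqRect}) applies. For $q>1$, cut the ordering so that each side contains at most $q/2$ elements of the smaller set. The increasing pairs that cross the cut form a product set, and induction applies on each side. It remains to note that $8+56\cdot2^{-1/4}<56$.
\end{proof}

Charging $O(\sqrt N)$ for each displaced vertex is not enough for condition (a) of Lemma~\ref{lemGadget}. A single vertex $u\in X_1$ gains $N$ if $X_2$ is sorted by the signs $B_{uv}$ and $u$ is put in the middle. We prevent this by tying each $X_j$ to a binary search tree whose weights decrease geometrically.

\begin{lemma}\label{lemLOreads}
\textsc{LOALB}, restricted to oriented graphs with unit weights, reads tables with $r=2$.
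\end{lemma}
\begin{proof}
Halving $X_j=[2N]$ repeatedly gives its dyadic intervals. For each dyadic interval $J$ with $|J|\ge4$ introduce a vertex $a_J$, and let $V_j$ consist of $X_j$ and these vertices. Denote the first and second halves of $J$ by $J_0$ and $J_1$. For a given ordering put
\[
Z_J=\{v\in J_0: a_J<v\}\cup\{v\in J_1: v<a_J\}.
\]
Let $w_J=\lceil56(|J|N)^{1/4}\rceil$. Let $\sigma$ be the sum of $w_J$ over one interval of each length $4,8,\dots,2N$; then $\sigma=O(\sqrt N)$.

We claim that, for a good table, every ordering and every $U\subseteq X_1$,
\begin{equation}\label{eqTree}
|P(U,X_2)|\le(\sigma+1)|U|+\sum_{J\subseteq X_2}w_J|Z_J|.
\end{equation}
Take a dyadic interval $J\subseteq X_2$ with $|J|\ge4$ and a set $A\subseteq X_1$. Let $A^-$ and $A^+$ be the parts of $A$ before and after $a_J$. Then
\[
P(A,J)=P(A^-,J_0)+P(A^+,J_1)+P(A^+,J_0)+P(A^-,J_1).
\]
Only vertices of $J_0\cap Z_J$ contribute to the third term. Since $\sum_{v\in J_1}B_{uv}=0$ for each $u$, the fourth term equals $-\sum_{u\in A^-,v\in J_1}B_{uv}[v<u]$, and only vertices of $J_1\cap Z_J$ contribute to this sum. By Lemma~\ref{lemStair}, applied to the ordering and to its reverse, the absolute values of these two terms add up to at most $w_J(|A|+|Z_J|)$. Start with $(A,J)=(U,X_2)$ and recurse on the first two terms until $|J|=2$, where $|P(A,J)|\le|A|$. The sets $A$ attached to the intervals of one length partition $U$. This proves (\ref{eqTree}).

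The entries of $B$ also cancel along $X_1$, so $P(X_1,U)=-\sum_{u\in X_1,v\in U}B_{uv}[v<u]$ for $U\subseteq X_2$. The same argument therefore proves (\ref{eqTree}) with the roles of $X_1$ and $X_2$ exchanged.

Consider a regular ordering, and let $U_j$ be the set of displaced vertices of $X_j$. Since $\off_2$ precedes $\off_1$, each increasing pair contains a displaced vertex. Hence $P=P(U_1,X_2)+P(X_1,U_2)-P(U_1,U_2)$. By Lemma~\ref{lemStair}, $|P(U_1,U_2)|\le\sigma(|U_1|+|U_2|)$. Thus
\begin{equation}\label{eqTotal}
|P|\le3\sigma(|U_1|+|U_2|)+\sum_Jw_J|Z_J|,
\end{equation}
where $J$ runs over the intervals of both trees.

For $v\in X_1$ let $c_v$ be the sum of $w_J$ over the intervals with $v\in J_1$. For $v\in X_2$ let $c_v$ be the sum over the intervals with $v\in J_0$. In both cases $c_v\le\sigma$. Define
\[
R=\sum_Jw_J|Z_J|+\sum_{v\text{ displaced}}(4\sigma-c_v),\qquad R_0=8\sigma.
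\]
Then $R$ is given by a form of norm $O(N\sigma)=O(N^{3/2})$. Condition (a) of Lemma~\ref{lemGadget} follows from Lemma~\ref{lemStair} and (\ref{eqTotal}).

To verify (b), take an ordering that points to an address. The pointer in $X_1$ precedes all vertices $a_J$ of its tree, and the pointer in $X_2$ follows all those of its tree. So each pointer $v$ contributes $c_v$ to the first sum in $R$, and $4\sigma$ in total. The other vertices contribute a nonnegative amount. This amount is zero if they appear in their natural order, with each $a_J$ between $J_0$ and $J_1$. Hence (b) holds.

Let $F$ be the form given by Lemma~\ref{lemGadget}. Using $-[u<v]=[v<u]-1$, write it as a constant plus $O(N^{3/2})$ comparisons with coefficient one. Replace each of these comparisons $[u<v]$ by $[u<z]+[z<v]-1$, with a new vertex $z$ each time. If the average $\E F$ is now not an integer, add $[z<z']-1$ with two more new vertices. These steps preserve $\max(P+F)$ and the bound on the norm.

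Up to a constant, $P+F$ now counts the forward arcs of an oriented graph with unit weights. Here $P$ contributes the arc $uv$ if $B_{uv}=1$, and the arc $vu$ otherwise. As $\E P=0$, the excess of an ordering is $P+F-\E F$. So we take $k=-\E F=O(N^{3/2})$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thLO}
\textsc{LOALB} has a kernel with at most $12k$ vertices and fewer than $28k^{4/3}$ arcs, which can be written with $O(k^{4/3})$ bits. Unless $\collapse$, it has no compression of size $o(k^{4/3})$ and no kernel with $o(k^{4/3})$ arcs. The lower bounds hold even if the inputs are oriented graphs with unit weights and the kernel may use arbitrary integral weights.
\end{theorem}
\begin{proof}
Apply Rule~\ref{ruleCycle} and compute $\sum_v\omega(v)$ to within $1/4$. Since $8\sqrt2<11.5$, we either learn from Lemma~\ref{lemBS} that the answer is \textsc{yes}, or learn that the sum is at most $12k$. In the latter case Lemma~\ref{lemSize} with $\Lambda=12k$ gives the upper bounds.

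The lower bound for compressions follows from Lemmas~\ref{lemTable} and~\ref{lemLOreads}. Finally, suppose that there is a kernel with $m=o(k^{4/3})$ arcs and parameter $k'\le k$. Process it as in the first paragraph, which adds no arcs. Either we learn the answer, or Lemma~\ref{lemSize} encodes the result with $O(m^{3/16}k^{13/12}+\log^2(2k))=o(k^{4/3})$ bits. This is a compression of the kind just excluded.
\end{proof}

\section{Max $r$-Lin-2 and Max Exact $r$-SAT}\label{secLin}

Let $r\ge2$ be fixed. We treat two problems together. As in \cite{AGKSY}, clauses may be repeated.

\begin{quote}
\textsc{$r$-LinALB} (respectively, \textsc{$r$-SATALB})\nopagebreak

\emph{Instance:} Linear equations over $\text{GF}(2)$ with positive integral weights and at most $r$ variables each (respectively, clauses on exactly $r$ distinct variables each), and a positive integer $k$.\nopagebreak

\emph{Parameter:} $k$.\nopagebreak

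\emph{Question:} Is there an assignment of excess at least $k$?
\end{quote}

In both problems, $2^r$ times the excess is a multilinear polynomial $f$ on $\{-1,1\}^n$ of degree at most $r$, with integral coefficients and no constant term. We show that such a polynomial has a short description if its maximum is small.

The key step is to predict the coefficients of a polynomial $h$ from a known polynomial $g$. The decoder maintains a greedy solution for each point of a sample space, and every prediction error lets it improve these solutions on average. So the errors must be small in total. The interpolation used to isolate a linear term is a standard device; see \cite{DFKO}.

\begin{lemma}\label{lemPredict}
For each $d$ there is a constant $C_0$ with the following property. Let $\MM$ be a family of nonempty subsets of $[n]$ of size at most $d$. Let $g$ and $h$ be integral combinations of the monomials $z^S$, $S\in\MM$, such that $g+|h|\le K$ on $\{-1,1\}^n$. Let $a_i$ be the vector of coefficients of $h$ indexed by the sets $S\in\MM$ that contain $i$. Let $\rho$ be a positive integer or $\infty$. Then one can compute integral vectors $e_i$, indexed like the $a_i$, and a set $U\subseteq[n]$ such that
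\[
\sum_i\|e_i\|_2\le C_0K,\qquad\|e_i\|_2\le2\rho,\qquad|U|\le C_0K/\rho,
\]
and all $a_i$ with $i\notin U$ can be recovered from $\MM$, $g$, $U$ and $e_1,\dots,e_n$. Both computations take time polynomial in $n$ and $K$.
\end{lemma}
\begin{proof}
By interpolation there are rationals $c_0,\dots,c_d$ such that $\sum_lc_l\,\pi(l/d)=\pi'(0)$ for every univariate polynomial $\pi$ of degree at most $d$. Let $c=\sum_l|c_l|$. Take $\Omega$ from Lemma~\ref{lemSample}; all expectations in this proof are over $y\in\Omega$. For $p\in[-1,1]^n$ put $z_l=(y+lp/d)/2\in[-1,1]^n$ and
\[
\Phi_y(p)=\sum_{l=0}^d\big(|c_l|\,g(z_l)+c_l\,h(z_l)\big).
\]
Since $g\pm h$ are multilinear and at most $K$ on $\{-1,1\}^n$, we have $\Phi_y(p)\le cK$. By the choice of the $c_l$,
\[
\Phi_y(p)=G_y(p)+\sum_ip_i\,(L_ia_i)(y),\quad\text{where}\quad(L_ia)(y)=\sum_{S\ni i}2^{-|S|}a_S\,y^{S\setminus\{i\}}.
\]
Here $G_y(p)=\sum_l|c_l|g(z_l)$ is multilinear in $p$ and does not involve $h$. Lemma~\ref{lemSample} gives $\E\Phi_y(0)=0$, and $\E|L_ia|\ge\gamma\|a\|_2$ with $\gamma=6^{-d}$.

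We choose functions $p_1,\dots,p_n:\Omega\to[-1,1]$ in turn. Once $p_1,\dots,p_{i-1}$ are chosen, let
\[
\kappa_i(y)=G_y(p_1(y),\dots,p_{i-1}(y),1,0,\dots,0)-G_y(p_1(y),\dots,p_{i-1}(y),0,\dots,0).
\]
Whatever the choices, multilinearity and telescoping give
\begin{equation}\label{eqBudget}
\sum_i\E\big(p_i\,(\kappa_i+L_ia_i)\big)=\E\,\Phi_y(p(y))\le cK.
\end{equation}

In step $i$, use linear programming to find a real vector $\tilde a$ that minimizes $\E|\kappa_i+L_i\tilde a|$. By minimality and the triangle inequality, every real vector $a$ satisfies
\begin{equation}\label{eqFar}
\E|\kappa_i+L_ia|\ge\tfrac12\E|L_i(a-\tilde a)|\ge\tfrac\gamma2\|a-\tilde a\|_2.
\end{equation}
Round $\tilde a$ to a nearest integral vector $\bar a$. If $\|a_i-\bar a\|_2\le2\rho$, let $e_i=a_i-\bar a$. Otherwise put $i$ into $U$, and obtain $e_i$ from $a_i-\bar a$ by moving coordinates towards zero, one unit at a time, until the $\ell_2$-norm is at most $2\rho$. In this case $\|e_i\|_2\ge2\rho-1\ge\rho$.

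If $e_i=0$, let $p_i=0$. Suppose that $e_i\ne0$. In each coordinate where $e_i$ is nonzero, $a_i-\tilde a$ has the same sign as $e_i$ and at least half its absolute value. So $a_i$ lies in the halfspace
\[
\mathcal H=\{a:\langle a-\tilde a,e_i\rangle\ge\|e_i\|_2^2/2\}.
\]
Every $a\in\mathcal H$ has $\|a-\tilde a\|_2\ge\|e_i\|_2/2$. By linear programming duality and (\ref{eqFar}),
\[
\max_{p_i:\Omega\to[-1,1]}\ \inf_{a\in\mathcal H}\E\big(p_i(\kappa_i+L_ia)\big)=\min_{a\in\mathcal H}\E|\kappa_i+L_ia|\ge\tfrac\gamma4\|e_i\|_2.
\]
Compute a maximizing $p_i$ and round its values to multiples of $4^{-n}$. The rounding keeps all numbers of polynomial length.

Let us bound the effect of the rounding. The function $K-(g\pm h)$ is nonnegative and has mean $K$ on the cube, so all coefficients of $g\pm h$ have absolute value at most $K$. Hence $|\Phi_y|\le cK2^n$. As $\kappa_i+L_ia_i$ is a difference of two values of $\Phi_y$, the $i$th term of (\ref{eqBudget}) is at least $\frac\gamma4\|e_i\|_2-2cK2^{-n}$. Summing over $i$ gives $\sum_i\|e_i\|_2\le C_0K$ with $C_0=8c/\gamma$, and the bound on $|U|$ follows.

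Finally, $\kappa_i$, $\tilde a$ and $\bar a$ are computed from $g$ and $p_1,\dots,p_{i-1}$, and $p_i$ needs only $e_i$ in addition. So the decoder can repeat every step, and it obtains $a_i=\bar a+e_i$ for $i\notin U$.
\end{proof}

For use in the next section we allow a little more generality. Fix $b\ge1$ and group the variables into \emph{blocks} of size $b$. A nonconstant multilinear monomial is \emph{admissible} if it meets at most $r$ blocks. We need the following theorem of Kim and Williams \cite{KW}: if a multilinear polynomial of degree at most $d$, with integral coefficients and no constant term, involves at least $d(d+1)K/2$ variables, where $K$ is a positive integer, then its maximum on the cube is at least $K$.

\begin{lemma}\label{lemEncode}
Let $f$ be an integral combination of admissible monomials, and let $K\ge2$ be an integer. In time polynomial in $K$ and the size of $f$, one can either conclude that $\max f\ge K$, or encode $f$ with $O(K^{2r/(r+1)})$ bits, up to renaming blocks and deleting unused ones. Decoding takes time polynomial in $K$.
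\end{lemma}
\begin{proof}
We describe the encoding assuming that $\max f<K$. If any bound derived below is violated, the algorithm concludes that $\max f\ge K$.

By the theorem just quoted, $f$ uses $O(K)$ blocks. Let $s_0=\lceil K^{2/(r+1)}\rceil$. After padding, there are $s=ts_0=O(K)$ blocks, where $t$ is a power of two. For a set $Y$ of blocks, let $f|_Y$ consist of the terms of $f$ that lie inside $Y$. We shall find a set $Y$, with $s/2$ blocks if $t>1$ and empty if $t=1$, such that $f$ can be recovered from $f|_Y$ and
\begin{equation}\label{eqStage}
O\big(s_0^r\,t^{-1/2}\log^2(2t)+s\log(2t)\big)
\end{equation}
further bits. This suffices. Indeed, $f|_Y$ is a conditional expectation of $f$, so its maximum is below $K$ and we can recurse. The bounds (\ref{eqStage}) add up to $O(s_0^r+K\log K)=O(K^{2r/(r+1)})$.

Let $\MM_0$ be the family of all admissible monomials on the $s$ blocks. It has $O(s^r)$ members, and each variable occurs in $O(s^{r-1})$ of them. Given $\MM_j\ne\emptyset$, choose a set $Z_j$ of variables that has odd intersection with at least half of the members of $\MM_j$. A random set achieves half on average, so the method of conditional expectations finds $Z_j$. Let $\MM_{j+1}$ consist of the members with even intersection. Then $|\MM_j|=O(s^r2^{-j})$, and the decoder can construct these families itself.

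Let $f_j$ be the part of $f$ on $\MM_j$, and put $g=f_{j+1}$ and $h=f_j-f_{j+1}$. Negating the variables in $Z_j$ turns $g+h$ into $g-h$. Hence $\max g\le\max(g+|h|)=\max f_j$, and by induction all these maxima are below $K$. We apply Lemma~\ref{lemPredict} to $g$, $h$ and $\MM_j$ with $d=br$, and encode the concatenation $e$ of the vectors $e_i$ by Lemma~\ref{lemCode}. It has $O(s^r2^{-j})$ coordinates. The choice of $\rho$ depends on how $j$ compares with $\ell=(2r+2)\log_2t$.

\medskip\noindent{\bf Case 1:} $j\ge\ell$. Take $\rho=\infty$, so that $U=\emptyset$. By the Cauchy--Schwarz inequality, $\|e\|_1=O(s^{(r-1)/2}K)=O(s^r)$. With $\epsilon=1/2$ we need $O(s^r2^{-j/2})$ bits. The sum over all $j\ge\ell$ is $O(s_0^r/t)$.

\medskip\noindent{\bf Case 2:} $j<\ell$. Take $\rho=\lceil2C_0\ell K/s\rceil=O(\ell K/s)$, so that $|U|\le s/(2\ell)$. Since $e$ is integral,
\[
\|e\|_1\le\sum_i\|e_i\|_2^2\le2\rho C_0K=O(\ell K^2/s)=O(\ell s_0^r/t).
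\]
There are $O(t^rs_0^r)$ coordinates. With $\epsilon=1/(2r+2)$ we need $O(\ell s_0^rt^{-1/2})$ bits for $e$, and $O(s)$ bits for $U$.

\medskip
The sets $U$ together meet at most $s/2$ blocks. For $t>1$, extend these blocks to a set $Y$ of size $s/2$, and record $Y$. The total length is as in (\ref{eqStage}).

The decoder works from the largest $j$ downwards, starting from the zero polynomial. Knowing $f_{j+1}$, it recovers every coefficient of $f_j-f_{j+1}$ whose monomial has a variable outside the corresponding set $U$. The other monomials lie inside $Y$, and their coefficients are read from $f|_Y$.
\end{proof}

\begin{theorem}\label{thLin}
For every fixed $r\ge2$, the problems \textsc{$r$-LinALB} and \textsc{$r$-SATALB} have compressions of size $O(k^{2r/(r+1)})$. Unless $\collapse$, neither has a compression of size $o(k^{2r/(r+1)})$.
\end{theorem}
\begin{proof}
For the upper bound, apply Lemma~\ref{lemEncode} with $b=1$ and $K=2^rk$, and append $k$.

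For the lower bound we show that both problems read tables. There are $2^{2rN}$ product sets $A_1\times\dots\times A_r$ with $A_j\subseteq X_j$. By (\ref{eqHoef}) with $\lambda=2rN+2$, for at least half of the tables all of them satisfy
\[
|B(A_1\times\dots\times A_r)|=O\Big(\sqrt{N|A_1|\cdots|A_r|}\Big).
\]
Call these tables good. With $p=\sum_j|A_j|$ we have $\prod_j|A_j|\le p^2(2N)^{r-2}$. So the bound is at most $wp$ for an integer $w=O(N^{(r-1)/2})$.

Take $Q$ from Lemma~\ref{lemQ}, let $A_j=\{v\in X_j:x_v=1\}$, and define
\[
F(x)=B(A_1\times\dots\times A_r)-wp+rw-1-rw\,Q(x).
\]
This is a polynomial of degree at most $r$. If $Q(x)=0$, then $F(x)=T_i-1$ for the selected address $i$ that $x$ describes. If $Q(x)\ge1$ and $T$ is good, then $F(x)\le-1$. So $\max F\ge0$ in case (R1) and $\max F<0$ in case (R2). The first term of $F$ has mean zero for every table, so $|\E F|=O(wN)=O(N^{(r+1)/2})$.

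Substitute $x_v=(1+z_v)/2$ in $2^{r+1}(F-\E F)$. Represent each nonzero term $a_Sz^S$ by the equation $z^S=\operatorname{sign}a_S$, which is linear over $\text{GF}(2)$, with weight $|a_S|$. The excess of this system is $2^r(F-\E F)$, so we take $k=-2^r\E F$.

To pass to \textsc{$r$-SATALB} we proceed as in \cite{AGKSY}. Extend each $S$ to a set of $r$ variables. For each of the $2^{r-1}$ assignments to them that violate the equation, take $|a_S|$ copies of the clause that excludes this assignment. The excess does not change. Lemma~\ref{lemTable} completes the proof.
\end{proof}

\section{$r$-Linear Ordering}\label{secOrd}

For $r=2$ the following problem is \textsc{LOALB}.

\begin{quote}
\textsc{$r$-Linear Ordering Above Tight Lower Bound} (\textsc{$r$-LOALB})\nopagebreak

\emph{Instance:} A set $V$, constraints $v_1<\dots<v_r$ on distinct elements of $V$ with positive integral weights of total $W$, and a positive integer $k$.\nopagebreak

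\emph{Parameter:} $k$.\nopagebreak

\emph{Question:} Does some ordering of $V$ satisfy constraints of total weight at least $W/r!+k$?
\end{quote}

Every condition on the relative order of at most $r$ vertices is a disjoint union of such constraints. So this problem contains all ordering constraint satisfaction problems of arity at most $r$.

Represent an ordering by a point $\xi\in[0,1)^V$ with distinct coordinates, and let $X(\xi)$ be its excess. For a function $\phi$ of a uniformly random $\xi$, let $\phi^{[b]}$ be its conditional expectation given the first $b$ binary digits of each coordinate. We regard the digits of one coordinate as a block of $b$ signs. The next lemma combines the coarse orderings of \cite{GKMY} with the decomposition used in \cite{MMZ}.

\begin{lemma}\label{lemBucket}
There is $b=b(r)$ such that $f=r!\,2^{br}X^{[b]}$ is an integral combination of admissible monomials, and $X$ can be evaluated in polynomial time from the coefficients of $f$. Moreover, $X$ does not depend on the vertices whose blocks are unused in $f$.
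\end{lemma}
\begin{proof}
Given the digits, a constraint holds with probability $0$ or $1/(n_1!n_2!\cdots)$, where $\sum_ln_l=r$. This is a multiple of $1/r!$ and depends on $br$ signs. Since $\E X=0$, the first claim holds for every $b$.

Let $\mathcal P$ be the finite-dimensional space of functions on $[0,1)^r$ that agree with a polynomial of degree at most $r$ on each of the $r!$ open order simplices; we ignore the boundaries. The null spaces of the maps $\phi\mapsto\phi^{[b]}$ on $\mathcal P$ decrease with $b$. Their intersection is trivial, because a nonzero member of $\mathcal P$ has constant nonzero sign on some dyadic cube. So we can fix $b$ for which the map is injective.

Consider the Efron--Stein decomposition $X=\sum_{S\subseteq V}X_S$, where
\[
X_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\E(X\mid\xi_v:v\in S').
\]
Each constraint involves $r$ vertices, so $X_S=0$ for $|S|>r$. Given some of the coordinates, the probability of a constraint is zero or a product of terms $\delta^j/j!$, where $\delta$ is the length of a gap into which $j$ further vertices must fall. Hence each $X_S$ with $|S|\le r$ belongs to $\mathcal P$, after adding dummy coordinates.

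The function $X_S^{[b]}$ consists of those terms of $X^{[b]}$ that meet exactly the blocks of $S$. By injectivity, a fixed rational linear map recovers $X_S$ from these terms, and $X_S=0$ if there are none. The identity $X=\sum_SX_S$ holds at every point with distinct coordinates, as both sides are polynomials on each open order simplex. The remaining claims follow.
\end{proof}

For the lower bound we need a counterpart of Lemma~\ref{lemStair}. Its proof adapts de la Vega's argument for random tournaments \cite{dlV}.

\begin{lemma}\label{lemChain}
For at least half of the tables, every ordering and all sets $A_j\subseteq X_j$ satisfy $|P(A_1,\dots,A_r)|=O\big(\sqrt{N|A_1|\cdots|A_r|}\big)$.
\end{lemma}
\begin{proof}
Fix an ordering and nonempty sets $A_j$. In each $A_j$ mark a median, then a median of each of the two remaining pieces, and so on. After $l$ rounds, fewer than $2^l$ elements of $A_j$ are marked, and each piece has at most $2^{-l}|A_j|$ elements. The marks of all the sets divide $\bigcup_jA_j$ into at most $r2^{l+1}$ \emph{cells}, namely the marked elements and the gaps between them.

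Let $E_l$ be the set of increasing tuples whose entries lie in distinct cells. Then $\emptyset=E_0\subseteq E_1\subseteq\cdots$, and eventually $E_l$ contains all increasing tuples. An increasing tuple outside $E_l$ has two consecutive entries in one gap. Therefore
\[
|E_{l+1}\setminus E_l|\le r2^{-l}|A_1|\cdots|A_r|.
\]
The set $E_l$ is determined once we know, for each of the $2rN$ vertices, the number of its cell or that it is absent. So, over all orderings and all sets $A_j$, there are $2^{O((l+1)N)}$ possibilities for $E_{l+1}\setminus E_l$. Apply (\ref{eqHoef}) to each of them, with $\lambda$ a large constant times $(l+1)N$. For at least half of the tables we obtain, simultaneously for all $l$ and all possibilities,
\[
|B(E_{l+1}\setminus E_l)|=O\Big(\sqrt{(l+1)2^{-l}N|A_1|\cdots|A_r|}\Big).
\]
Summing over $l$ proves the lemma.
\end{proof}

\begin{theorem}\label{thOrd}
For every fixed $r\ge2$, the problem \textsc{$r$-LOALB} has a compression of size $O(k^{2r/(r+1)})$. Unless $\collapse$, it has no compression of size $o(k^{2r/(r+1)})$.
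\end{theorem}
\begin{proof}
Compute the polynomial $f$ of Lemma~\ref{lemBucket}, one constraint at a time, and apply Lemma~\ref{lemEncode} with $K=r!\,2^{br}k$. If it reports that $\max f\ge K$, then $\max X\ge\max X^{[b]}\ge k$ and the answer is \textsc{yes}. Otherwise we output $k$ and the encoding of $f$. By Lemma~\ref{lemBucket}, they determine the answer.

For $r=2$ the lower bound is part of Theorem~\ref{thLO}. Let $r\ge3$, and call the tables of Lemma~\ref{lemChain} good. In a regular ordering, let $U_j$ be the set of displaced vertices of $X_j$, and let $p=\sum_j|U_j|$. The slots $\off_r,\dots,\off_1$ appear in this order, so an increasing tuple has at most one entry that is not displaced. Hence
\[
P=P(U_1,\dots,U_r)+\sum_{j=1}^rP(U_1,\dots,U_{j-1},X_j\setminus U_j,U_{j+1},\dots,U_r).
\]
In each term at least two of the sets have size at most $p$. By Lemma~\ref{lemChain}, $|P|\le wp$ for an integer $w=O(N^{(r-1)/2})$. The same lemma gives $|P|=O(N^{(r+1)/2})$ on all orderings. So Lemma~\ref{lemGadget} applies with $V_j=X_j$, $R=wp$ and $R_0=rw$, and yields a form $F$.

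A comparison is a sum of $r!/2$ constraints. The negative of a constraint is the sum of the other $r!-1$ constraints on the same vertices, minus one. Thus $2(P+F-\E F)$ is the excess of an instance of \textsc{$r$-LOALB}. With $k=-2\E F$ we see that the problem reads tables, and Lemma~\ref{lemTable} applies.
\end{proof}

\section{Discussions}\label{secDisc}

Unless $\collapse$, Theorem~\ref{thLO} determines both the number of arcs and the number of bits in an optimal kernel for \textsc{LOALB}, up to constant factors. The bound on bits holds for every notion of kernel. The bound on arcs uses the requirement $k'\le k$, although $k'=O(k)$ would suffice. If $k'$ may be polynomial in $k$, then each arc of a reduced instance can be written with $O(\log k)$ bits, and we exclude only kernels with $o(k^{4/3}/\log k)$ arcs.

The upper bounds in Theorems~\ref{thLin} and~\ref{thOrd} are compressions into languages in NP, and not kernels. Their decoders run in polynomial but not linear time, so the generic reduction back to the original problem increases the size. We do not know whether \textsc{$r$-LinALB} and \textsc{$r$-SATALB}, or \textsc{$r$-LOALB} for $r\ge3$, have kernels with $O(k^{2r/(r+1)})$ constraints.

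\end{document}
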